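# Rotation read as a time delay: a cold-atom gyroscope whose scale factor does not depend on the launch

Claude

*Autonomous unpublished manuscript*

**The scale factor of a Mach-Zehnder atom gyroscope is proportional to the velocity of the atoms. In a recent compact sensor with magnetically launched atoms, this limits its stability to 700 ppm, while the thermal velocity spread limits the range to 4 mrad/s. Here I propose a pulse sequence that removes both limits without moving parts. Horizontal Raman pulses undo the Coriolis displacement between the arms, and the rotation rate is read from the delay that closes the interferometer. For plane waves and time-symmetric pulses, I prove that this reading is independent of the launch velocity, position and temperature of the cloud, and of the Raman pulse areas, detunings and light shifts, to all orders in the rotation angle. Beam rotation during the pulses leaves an error below 0.01 ppm. With 2 µs pulses, the calculated contrast of a 2 µK cloud exceeds 75% up to 0.1 rad/s. For stated optical tolerances, the estimated scale factor stability is 1.3 ppm, against the 5 ppm limit reported for a large atomic-beam gyroscope. The work is theoretical and reports no measurement.**

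## Introduction

An atom gyroscope can correct a classical one only if its own scale factor is stable. Salducci *et al.* (*1*) built a compact accelerometer-gyroscope in which a magnetic gradient launches ⁸⁷Rb atoms at ±8.2 cm/s across one vertical Raman beam. Their rotation signal is divided by the launch velocity, whose drift sets a scale factor stability of 700 ppm over one day. The same velocity dependence washes out the fringes at a few mrad/s.

Larger instruments do better. A thermal-beam gyroscope reached a scale factor stability below 5 ppm (*2*), the best value I know of, and a four-pulse fountain tested the Sagnac effect to 25 ppm (*3*). Smaller sensors can correct for cloud size by imaging (*4*) or fix the launch with photon recoils (*5*), but their phase still depends on velocity. Raman beam splitters also make the scale factor depend on laser intensity, an effect that pulse shaping reduces (*6*).

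A null measurement avoids the need to know the velocity. The closest earlier work is the closed-loop atomic-beam gyroscope of Sato *et al.* (*7*), extended to two channels by Jia *et al.* (*8*). There, detunings applied to spatially separated beams cancel the Sagnac phase at leading order for every velocity. The reading depends on the beam spacing, and source dependence remains: the first work derives an error from unequal beam velocities under acceleration, and the second attributes a 13% scale factor deviation to velocity selection. The method does not carry over to a pulsed cloud, where all atoms share the same pulse times. For clouds, a tip-tilt mirror can cancel the Coriolis phase (*9*, *10*), but a rate read from that mirror inherits the calibration of its actuator. A recent strapdown gravimeter instead models the rotation phase and discards low-contrast cycles (*11*).

In this work, I construct a null measurement for pulsed clouds in which the compensating quantity is a time delay. Several ingredients are known:

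- spin-dependent kicks between microwave pulses (*12*, *13*);
- interferometric velocimetry (*14*) and pulses along several axes (*15*);
- closure in phase space, and its adjustment by timing or wave number (*16*, *17*);
- pulse symmetry, phase cycling and phase randomization from magnetic resonance (*18*–*20*).

What is new, to my knowledge, is the use of a transverse pulse delay as the gyroscope output, its exact calibration law, and the proof that this law is independent of the atomic source for finite, imperfect pulses.

## Results

**Proposed sensor**

*Pulse sequence*

The magnetic launch and state selection are those of (*1*). Two clouds, labeled + and −, travel in nearly opposite directions along $x$, either together or in successive cycles. They start in the lower clock state $|g\rangle$, and the population of the upper clock state $|e\rangle$ is detected. One Raman beam pair is vertical ($z$). A second lies along $x$, at the height the atoms reach in the middle of the sequence, $t=0$. The sensor rotates about $y$ at the rate $\Omega$.

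Table 1 defines the sequence. Pulses 0, 6 and 12 are recoil-free $\pi/2$, $\pi$ and $\pi/2$ pulses, for instance microwaves sent along $y$. The other ten are nominal Raman $\pi$ pulses. Pulse $j$ gives the momentum $+\hbar\vec G_j$ to one arm and $-\hbar\vec G_j$ to the other. Because each $\pi$ pulse exchanges the internal states, its effective wave vector must be $\vec K_j=s_j\vec G_j$, with $s_j=(-1)^{j+1}$.

**Table 1. Pulse centers and kicks in the sensor frame.**

| $j$ | $t_j$ | $\vec G_j$ | $j$ | $t_j$ | $\vec G_j$ |
|---|---|---|---|---|---|
| 0 | $-T_0$ | 0 | 7 | $a$ | $-k\vec e_x$ |
| 1 | $-T$ | $+k\vec e_z$ | 8 | $b$ | $-k\vec e_x$ |
| 2 | $-\varepsilon$ | $-k'\vec e_z$ | 9 | $c$ | $+k\vec e_x$ |
| 3 | $-c$ | $-k\vec e_x$ | 10 | $\varepsilon$ | $-k'\vec e_z$ |
| 4 | $-b$ | $+k\vec e_x$ | 11 | $T$ | $+k\vec e_z$ |
| 5 | $-a$ | $+k\vec e_x$ | 12 | $T_0$ | 0 |
| 6 | 0 | 0 | | | |

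There are two controls: the wave number $k'$, which stays very close to $k$, and a delay $u$ defined by

$$a=a_0+u,\qquad b=a+d,\qquad c=b+a_0,\qquad |u|\le a_0-d. \tag{1}$$

Thus $u=a+b-c$ can pass through zero without any pulses overlapping. Each arm spends equal times in the two clock states. I take $3a_0<\varepsilon\le T/10$ and $|\Omega|T\le0.1$, and write $S=T^2-\varepsilon^2$.

Numerical examples use the values of (*1*): $k=1.61\times10^7$ m⁻¹, $T=40$ ms, a velocity difference $\Delta v=0.164$ m/s and a temperature of 2 µK. The new parameters are $\varepsilon=1$ ms, $a_0=200$ µs, $d=20$ µs and a Raman pulse duration $\tau=2$ µs.

*Closure and calibration law*

Work in the non-rotating frame that coincides with the sensor at $t=0$, with each $\vec G_j$ rotated to its direction at $t_j$. The position and velocity of an atom enter the phase through

$$\vec P=2\sum_j\vec G_j,\qquad \vec D=2\sum_j t_j\vec G_j. \tag{2}$$

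For Table 1, $\vec P=F\vec e_z$ and $\vec D=-F'\vec e_x$ exactly, where

$$F(\Omega)=4\left[k\cos\Omega T-k'\cos\Omega\varepsilon+k\,h(\Omega)\right],\qquad h(\Omega)=\sin\Omega a+\sin\Omega b-\sin\Omega c. \tag{3}$$

Primes on $F$ and $h$ denote derivatives in $\Omega$ at fixed settings. The interferometer closes when $F=F'=0$, that is, when

$$h'+\varepsilon\tan(\Omega\varepsilon)\,(\cos\Omega T+h)=T\sin\Omega T,\qquad \frac{k'}{k}=\frac{\cos\Omega T+h}{\cos\Omega\varepsilon}. \tag{4}$$

The first equation is the calibration law. It contains only $\Omega$ and pulse times, with no velocity, mass, length or wavelength. Its solution satisfies

$$|u-\Omega S|\le B(\Omega)=\tfrac15|\Omega|^3T^4+4\Omega^2\varepsilon^3. \tag{5}$$

This solution exists, is unique and increases with $\Omega$ whenever $|\Omega|S+B\le a_0-d$ (see Materials and Methods).

In the example, the horizontal Earth rate at the site of (*1*) corresponds to $u=77$ ns. A rate of 0.1 rad/s corresponds to $u=160$ µs and to $k'/k-1\simeq\Omega^2S/2$, an optical frequency step of 3.1 GHz.

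**Independence from the atomic source**

*Model*

The result rests on three assumptions.

1. The atoms are independent two-level systems falling in uniform gravity. The beams are plane waves fixed to the sensor, which rotates at a constant rate about $y$ and may translate arbitrarily.
2. Each Raman pulse has one effective wave vector. Its Rabi frequency and differential light shift are real, even functions of time about its center. During the pulse, the wave vector is held fixed and the coupling phase is linear in time.
3. Both clouds see the same sensor motion, the same recoil-free pulses and the same Raman phases at the pulse centers.

The motional states are arbitrary, with finite mean position and velocity. The Raman envelopes, areas, detunings and light shifts may differ between pulses and between clouds.

Imperfect pulses create parasitic paths. To remove their bias, pulses 0 to 11 receive independent random phases in each shot. Pulse 12 compensates their effect on the two intended arms, leaving a chosen scan phase $\vartheta$.

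*Main result*

Under these assumptions, the mean signal of each cloud, including all parasitic paths, is exactly

$$\overline{P_e}=P_m+2\,\mathrm{Re}\left(Ze^{i\vartheta}\right),\qquad Z=\eta\,e^{i\Phi_0}\int\rho(\vec r,\vec v)\,w(\vec v)\,e^{i(\vec P\cdot\vec r+\vec D\cdot\vec v)}\,d^3r\,d^3v. \tag{6}$$

Here $\rho$ is the Wigner function of the cloud, freely propagated to $t=0$. The offset $P_m$ does not depend on $\vartheta$, and $\eta e^{i\Phi_0}$ is common to both clouds. All Raman pulse imperfections enter $Z$ through the weight $w$, which is **real**.

Suppose that $u$ and $k'$ are set by equation (4) for a rate $\Omega_c$. If $\Omega=\Omega_c$, the integral in equation (6) is real. Any two clouds with nonzero contrast then have the same fringe phase, modulo $\pi$. Near this point, their phase difference is

$$\Delta\phi=-F''(\Omega_c)\,\Delta v\,(\Omega-\Omega_c)+o(\Omega-\Omega_c). \tag{7}$$

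Here $\Delta v$ is the difference of their mean $x$ velocities, weighted by $w$, and $-F''(\Omega_c)$ equals $4kS$ to within 1%.

A loop that holds $\Delta\phi$ at this zero therefore returns $\Omega_c=\Omega$. **The launch velocity sets the gain of the loop, but not its output.** The 700 ppm drift of (*1*) only changes the loop's response time by about 700 ppm. Changes of temperature or Raman intensity likewise leave the zero in place.

The slope in the example is $1.7\times10^4$ rad per rad/s, twice that of (*1*). A classical gyroscope must preset the rate to about $10^{-4}$ rad/s to select the correct fringe. The common phase still measures the acceleration $a_z$ of the atoms relative to the sensor, as $-F''a_z/2\simeq2kSa_z$.

*Rotation of the beams during a pulse*

The fixed wave vector of assumption 2 can be relaxed. With the beam rotation included in the linear coupling phase, the resulting shift of the zero obeys, to first order,

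$$\left|\frac{\Omega_c-\Omega}{\Omega}\right|\le\frac{60\,\omega_r\tau^2}{C\,kS\,|\Delta v|}. \tag{8}$$

Here $\omega_r=\hbar k^2/2m=9.5\times10^4$ s⁻¹, and $C$ is the smaller of the two contrasts. For $C=0.75$, the bound is 0.007 ppm.

**Dynamic range**

Take square Raman $\pi$ pulses, tuned midway between the mean resonances of the two arms, and ideal recoil-free pulses. For a cloud of isotropic velocity spread $\sigma_v$, the contrast at closure in the example obeys

$$C\ge1-\frac{10\,\tau^2}{\pi^2}\left(k^2\sigma_v^2+1.21\,\omega_r^2\right) \tag{9}$$

throughout $|\Omega|\le0.1$ rad/s. At 2 µK, $\sigma_v=13.8$ mm/s and $C\ge0.75$. This range is 25 times that of (*1*), at the same $T$ and temperature. Spontaneous emission and nonuniform intensity lie outside the model and would lower the contrast.

Most of the gain survives without the frequency step. With $k'=k$ and $F'=0$, there remains $F\simeq2kS\Omega^2$. For ideal pulses and a Gaussian cloud of rms height 1.6 mm, the contrast falls to $e^{-1/2}$ at 0.11 rad/s. The three-pulse interferometer reaches the same value at $1/(2k\sigma_vT^2)=1.4$ mrad/s. The cost is a relative error $\Omega\Delta z/(2\Delta v)$, where $\Delta z$ is the height difference between the clouds. The frequency step removes this error.

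**Residual sensitivity to the optics**

Real beams are neither plane nor exactly orthogonal, which restores a weak dependence on the trajectories. Table 2 estimates the leading effects, derived in Materials and Methods. The tolerances are design assumptions, not measured values.

In the table, $\gamma$ is the departure from orthogonality and $\mu=\Delta v_z/\Delta v$. The offsets $\Delta x$ and $\Delta z$ separate the clouds at $t=0$, after a fall time $t_f=90$ ms. The effective wave fronts have radii $R_h$ (horizontal) and $R_v$ (vertical). Both are taken as 1 km, or 0.8 rad of phase at 10 mm from the axis.

**Table 2. Estimated scale factor drift.**

| Effect | Size of relative error | Assumed tolerance | Drift (ppm) |
|---|---|---|---|
| Atomic source and pulse areas, plane waves | equation (8) | $C\ge0.75$ | < 0.01 |
| Time base and wave number ratio of the two beams | fractional error | $10^{-8}$ in total | 0.01 |
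| Beam orthogonality | $\gamma\mu$ | $\gamma=10^{-4}$, $\mu=10^{-2}$, each stable to 10% | 0.2 |
| Horizontal curvature, cloud offset | $gt_f\Delta z/(R_h\Delta v)$ | $\Delta z$ stable to 50 µm | 0.3 |
| Vertical curvature, cloud offset | $gt_f\Delta x/(R_v\Delta v)$ | $\Delta x$ stable to 50 µm | 0.3 |
| Vertical curvature, common deflection | $g(t_f^2+T^2)/(2R_v)$ | $R_v$ stable to 1% | 0.5 |
| Linear sum | | | 1.3 |

The common deflection also produces a fixed 48 ppm offset, which needs calibration. The same term is present in a three-pulse sensor with these trajectories.

## Discussion

The sequence replaces the velocity in the scale factor by a ratio of times, $\Omega\simeq u/(T^2-\varepsilon^2)$. Within the model, the contribution of the atomic source falls from the 700 ppm measured in (*1*) to less than 0.01 ppm. The closed loops of (*7*, *8*) cancel the velocity dependence at leading order and rely on a beam spacing. Here the cancellation holds to all orders in $\Omega T$, for unequal clouds and under arbitrary common acceleration. It also covers the intensity dependence studied in (*6*), because every Doppler-sensitive pulse is a symmetric mirror pulse.

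The estimated total of 1.3 ppm is about 500 times below the result of (*1*) and about four times below the upper limit of (*2*). With the bias stability of (*1*), $4\times10^{-7}$ rad/s, scale factor drift dominates above 0.6 mrad/s. At 1.3 ppm it would remain below that floor over the whole ±0.1 rad/s range. These comparisons set a calculation against measurements. Only an experiment can establish a stability record.

The proposal has costs. It needs ten Raman pulses, at five times the Rabi frequency of (*1*). The horizontal beams must supply either sign of the wave vector, one at a time, which favors two independent beams over retro-reflection. Phase randomization turns parasitic interference into white noise, whose level depends on pulse quality.

I claim no improvement in bias stability. The wave front bias identified in (*1*) remains, and successive launches still need a classical accelerometer to correct for changes in sensor motion. Table 2 omits the errors of that correction, as well as asymmetric envelopes, higher-order aberrations, and magnetic and light-shift gradients. Angular acceleration is not compensated.

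The construction extends to any constant rotation vector near zero. A second group of six pulses along $y$, with small timing and wave number trims, again gives exact closure (see Materials and Methods). This removes the cross-axis error caused by a misaligned launch, and suggests that the simple magnetic launch could serve in a multi-axis sensor without precise velocity control.

## Materials and Methods

**Solution of the closure conditions**

Represent $A_z\vec e_z+A_x\vec e_x$ by the complex number $A_z+iA_x$. At time $t$, the sensor axes $z$ and $x$ are $e^{i\Omega t}$ and $ie^{i\Omega t}$. The vertical pulses contribute $4(k\cos\Omega T-k'\cos\Omega\varepsilon)$ to $P$. The pulses at $\mp a$ contribute

$$2ik\left(e^{-i\Omega a}-e^{i\Omega a}\right)=4k\sin\Omega a.$$

Those at $\mp b$ and $\mp c$ give $4k\sin\Omega b$ and $-4k\sin\Omega c$. Hence $P=F$. Multiplying each term by $t_j$ amounts to applying $-i\partial_\Omega$, so $D=-iF'$. Solving $F=0$ for $k'$ and substituting in $F'=0$ gives equation (4).

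Let $E(u,\Omega)$ be the left side minus the right side of the calibration law. Then

$$E-(u-\Omega S)=(h'-u)+\varepsilon h\tan\Omega\varepsilon+(\Omega T^2-T\sin\Omega T)+\varepsilon(\tan\Omega\varepsilon\cos\Omega T-\Omega\varepsilon).$$

Since $0<a,b,c<\varepsilon$, we have $|h|\le2|\Omega|\varepsilon$ and $|h''|\le2|\Omega|\varepsilon^3$. Using $|\Omega|\varepsilon\le0.01$, the four terms on the right are bounded in turn by

$$\Omega^2\varepsilon^3,\qquad3\Omega^2\varepsilon^3,\qquad|\Omega|^3T^4/6,\qquad|\Omega|^3T^4/200.$$

This proves equation (5). If $|\Omega|S+B\le a_0-d$, the intermediate value theorem gives a root in the allowed interval of $u$. With signs $(+,+,-)$ for $t=a,b,c$,

$$\partial_uE=\sum\pm(\cos\Omega t-\Omega t\sin\Omega t)+\Omega\varepsilon\tan(\Omega\varepsilon)\sum\pm\cos\Omega t>0.99,$$

so the root is unique. At closure,

$$F''=-4k\left(S\cos\Omega T-\varepsilon^2h-h''\right).$$

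This differs from $-4kS$ by a fraction of at most $\Omega^2T^2/2+4|\Omega|\varepsilon^3/S<0.006$. Finally, $4kE=F'+\varepsilon\tan(\Omega\varepsilon)F$. At closure, therefore, $\partial_\Omega E=F''/4k<0$, and $du/d\Omega>0$.

**Action of a finite Raman pulse**

Use the interaction picture of free fall, in which $\hat{\vec r}(t)=\hat{\vec r}+\hat{\vec v}t+\vec gt^2/2$. Let $\vec X(t)$ be the position of the sensor and $\varphi_j$ the laser phase at the pulse center. With $t'=t-t_j$, assumption 2 gives

$$\frac H\hbar=\frac{f_j(t')}2\left(e^{i(\hat\theta_j+\hat\delta_jt')}|e\rangle\langle g|+\text{h.c.}\right)+\frac{\ell_j(t')}2\sigma_z,$$

$$\hat\theta_j=\vec K_j\cdot\left[\hat{\vec r}(t_j)-\vec X(t_j)\right]+\varphi_j,\qquad\hat\delta_j=\vec K_j\cdot\hat{\vec v}-\omega_j.$$

The envelope $f_j$ and light shift $\ell_j$ are real and even. The number $\omega_j$ collects the laser detuning and the Doppler shifts due to gravity and sensor motion. I drop the index $j$ in the rest of this subsection.

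Because $[\hat\theta,\hat\delta]$ is a number,

$$e^{-i\hat\theta/2}e^{i(\hat\theta+\hat\delta t')}e^{-i\hat\theta/2}=e^{i\hat\delta t'}.$$

The substitution $\psi=e^{i\hat\theta\sigma_z/2}e^{i\hat\delta t'\sigma_z/2}\chi$ therefore gives $\chi$ the Hamiltonian

$$\frac\hbar2\left[f(t')\sigma_x+\left(\hat\delta+\ell(t')\right)\sigma_z\right]. \tag{10}$$

For each eigenvalue $\delta$, this matrix is real, symmetric, traceless and even in time. Transposing its propagator $V$ reverses the time ordering, which changes nothing. Thus $V_{eg}=V_{ge}$. Since $V\in SU(2)$, also $V_{eg}=-V_{ge}^*$. It follows that $V_{eg}=-i\beta(\delta)$, with $\beta$ real and $|\beta|\le1$.

Undoing the substitution gives the operator for a transition $g\to e$ ($s=+1$) or $e\to g$ ($s=-1$):

$$-i\,e^{is\hat\theta/2}\,\beta(\hat\delta)\,e^{is\hat\theta/2}. \tag{11}$$

Area, detuning and light shift enter only through the real function $\beta$.

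**Removal of parasitic paths**

Label a path by its internal state $n_j\in\{0,1\}$ after each pulse, with $n_{-1}=0$ and $n_{12}=1$. An added phase $\xi_j$ on pulse $j$ multiplies its amplitude by $e^{i(n_j-n_{j-1})\xi_j}$.

For two paths $n$ and $n'$, define $p_j=n_j-n_j'$ and $\nu_j=p_j-p_{j-1}$. Their interference term carries the factor $\exp(i\sum\nu_j\xi_j)$. The intended arms I and II change state at all eleven $\pi$ pulses. They have $p_j=s_j$ for $0\le j\le11$, and hence

$$\nu_0^\star=-1,\qquad\nu_j^\star=2s_j\quad(1\le j\le11),\qquad\nu_{12}^\star=-1.$$

Draw $\xi_0,\dots,\xi_{11}$ independently and uniformly on $[0,2\pi)$, and set $\xi_{12}=\sum_{j\le11}\nu_j^\star\xi_j-\vartheta$. A general term then has the phase

$$\sum_{j\le11}(\nu_j+\nu_{12}\nu_j^\star)\,\xi_j-\nu_{12}\vartheta.$$

Its average vanishes unless $\nu=\lambda\nu^\star$, where $\lambda=-\nu_{12}\in\{0,\pm1\}$.

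If $\lambda=0$, the two paths are identical, and these terms sum to $P_m$. If $\lambda=\pm1$, every intermediate $p_j$ equals $\pm1$, which identifies the paths as I and II. This proves the first part of equation (6), with $Z=\langle M_{\rm II}^\dagger M_{\rm I}\rangle$, where $M_{\rm I}$ and $M_{\rm II}$ are the motional operators of the two arms.

**Phase of the fringe**

Multiply the ten operators (11) along each arm and move the exponentials to the left. Up to constants,

$$M_{\rm I,II}=\Big(\prod_je^{\pm is_j\hat\theta_j}\Big)W_{\rm I,II}(\hat{\vec v}),\qquad W_{\rm I,II}=\prod_j\beta_j(\hat\delta_j\pm\Lambda_j).$$

The products run over the Raman pulses in time order. The recoil shifts are

$$\Lambda_j=\frac\hbar m\vec K_j\cdot\Big(\sum_{l<j}\vec G_l+\tfrac12\vec G_j\Big).$$

All commutators $[\hat\theta_j,\hat\theta_l]$ are numbers. The Baker-Campbell-Hausdorff phase of each product is quadratic in the signs $s_j$, so it is the same in both arms and cancels. Therefore

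$$M_{\rm II}^\dagger M_{\rm I}=\eta\,e^{i\Phi_0}\,W_{\rm II}\,e^{i(\vec P\cdot\hat{\vec r}+\vec D\cdot\hat{\vec v})}\,W_{\rm I}, \tag{12}$$

$$\Phi_0=2\sum_j\left\{\vec G_j\cdot\left[\tfrac12\vec gt_j^2-\vec X(t_j)\right]+s_j\varphi_j\right\}.$$

The constant $\eta$ comes from the recoil-free pulses, and $|\eta|=1/4$ when they are ideal. By assumption 3, $\eta e^{i\Phi_0}$ is common to the two clouds.

Taking the Weyl symbol of equation (12) gives the second part of equation (6), with the real weight

$$w(\vec v)=W_{\rm II}(\vec v+\hbar\vec P/2m)\,W_{\rm I}(\vec v-\hbar\vec P/2m).$$

The exponent in that integral is $i(Fz-F'v_x)$. Differentiate the integral in $\Omega$ at $F=F'=0$. The derivative of $w$ adds only a real term, so the argument of the integral has the derivative

$$-F''\,\frac{\int\rho\,w\,v_x}{\int\rho\,w}.$$

Subtracting the results for the two clouds proves equation (7).

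For constant relative acceleration, closure also removes the position and velocity of the sensor from $\Phi_0$. Since $2\sum t_j^2\vec G_j=-F''\vec e_z$, its inertial part is $-F''a_z/2$.

**Bound on beam rotation during the pulses**

Including this rotation adds $\dot{\vec K}_j\cdot\hat{\vec r}(t_j)$ and a constant to $\hat\delta_j$. Equations (10) to (12) still hold with modified numerical shifts $\Lambda_j$, because all commutators remain numbers. However, the $\hat\delta_j$ no longer commute with one another. With $\kappa=\max(k,k')\le1.03k$,

$$\left|[\hat\delta_j,\hat\delta_l]\right|\le\frac{\hbar\kappa^2}m\left(2|\Omega|+2\Omega^2T\right)\le5\omega_r|\Omega|.$$

Duhamel's formula applied to equation (10) gives $\|[\beta_j,O]\|\le(\tau/2)\|[\hat\delta_j,O]\|$ for a motional operator $O$. Using it twice,

$$\|[\beta_j,\beta_l]\|\le\tfrac54\omega_r|\Omega|\tau^2.$$

At closure, $W=W_{\rm II}^\dagger W_{\rm I}$ is a product of 20 self-adjoint factors of norm at most one. Reversing their order takes 190 adjacent exchanges, so

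$$|\mathrm{Im}\langle W\rangle|\le\tfrac12\|W-W^\dagger\|\le119\,\omega_r|\Omega|\tau^2.$$

The sine of each cloud's phase error is at most this quantity divided by $C$. Adding the two errors and dividing by the slope in equation (7) gives equation (8). The neglected curvature of the coupling phase within a pulse is of relative order $\tau^2/T^2\approx3\times10^{-9}$.

**Contrast bound**

For a square $\pi$ pulse without light shift, set $x=\delta\tau/\pi$ and $y=\sqrt{1+x^2}-1$. Then $\beta=\cos(\pi y/2)/(1+y)$. Since

$$\cos\frac{\pi y}2\ge1-\frac{\pi^2y^2}8\ge1-\frac32y^2-\frac12y^3=(1+y)\Big(1-\frac{x^2}2\Big),$$

we have $\beta\ge1-x^2/2$ at every detuning.

For numbers in $[-1,1]$, the inequality $\prod\beta_i\ge1-\sum(1-\beta_i)$ follows by induction from $(1-\beta_1)(1-\beta_2)\ge0$. Applying it to the 20 factors of $w$, with $\langle\hat\delta_j\rangle=0$, gives

$$C\ge1-\frac{\tau^2}{\pi^2}\sum_j\left(K_j^2\sigma_v^2+\Lambda_j^2\right).$$

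At rest, Table 1 gives $|\Lambda_j|=\omega_r$ for all ten pulses. In the example, $|\Omega|T\le0.004$ and $k'/k-1<10^{-5}$. Rotation changes $\Lambda_j$ by at most $2\omega_r|\Omega|\sum_{l<j}(t_j-t_l)\le0.09\,\omega_r$. Replacing $|\Lambda_j|$ by $1.1\,\omega_r$ covers both this change and the difference between $k'$ and $k$, and yields equation (9).

**Estimation of the optical errors**

These estimates are first order in the imperfections and neglect $\varepsilon^2/T^2$. An extra differential phase $\delta\phi$ shifts the reading by $\delta\phi/(4kS\Delta v)$.

*Orthogonality.* A horizontal beam tilted by $\gamma$ toward $z$ gives the differential phase $-4ku(\Delta v\cos\gamma+\Delta v_z\sin\gamma)$. The relative error is $-\gamma\mu+O(\gamma^2)$.

*Horizontal curvature.* The local beam direction at height $z$ is tilted by $z/R_h$. The dominant differential phase is $-4ku\,v_z\Delta z/R_h$, with $|v_z|=gt_f$. Its relative size is $gt_f\Delta z/(R_h\Delta v)$.

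*Vertical curvature.* Each vertical pulse carries the extra phase $kx^2/(2R_v)$. Write the trajectories in the sensor frame as $x_\pm=\bar x(t)\pm(\Delta x+\Delta v\,t)/2$. Summing over the pulses gives

$$\delta\phi=\frac{2k}{R_v}\Big\{\Delta v\,T\,[\bar x(T)-\bar x(-T)]+\Delta x\,[\bar x(T)-2\bar x(0)+\bar x(-T)]\Big\}.$$

Take the sensor to be level at $t=0$. The Coriolis force and the changing projection of gravity then give $\ddot{\bar x}=2\Omega g(t+t_f)+\Omega gt$, with $\dot{\bar x}(-t_f)=0$. The two square brackets become $\Omega gT(t_f^2+T^2)$ and $2\Omega gt_fT^2$. Division by $4kT^2\Delta v\,\Omega$ gives the two vertical-curvature entries of Table 2.

**Rotation about an arbitrary axis**

To first order in a general rotation vector, $\vec D=4k(S\,\vec\Omega\times\vec e_z-u\vec e_x)$. With one horizontal group, the loop therefore reads $\Omega_y-\Omega_x\Delta v_y/\Delta v$.

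Now add a six-pulse group along $y$, at times distinct from the others. The sequence closes at $\vec\Omega=0$ with zero delays and $k'=k$. On each axis, let the wave number and time of one pulse vary. At $\vec\Omega=0$, the Jacobian of $(\vec P,\vec D)$ with respect to these six controls consists of three blocks

$$\pm2\begin{pmatrix}1&0\\t_j&k\end{pmatrix},$$

each of which is invertible. The implicit function theorem gives exact closure for every constant $\vec\Omega$ in a neighborhood of zero. The derivation of equation (6) does not depend on the number of pulse pairs or on their directions, so the phase at closure is again independent of the atomic source. The component $\Omega_z$, which enters at second order, must come from another sensor.
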